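# Two-dimensional wave breaking in a Cole-Cole nonlinear medium via dispersionless Veselov-Novikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometrical optics limit, the refractive index of a weakly three-dimensional Cole-Cole medium obeys the dispersionless Veselov-Novikov (dVN) equation. Konopelchenko and Moro observed that its Burgers-Hopf reduction has breaking solutions, for which the curvature of the light rays blows up.

Here breaking is proved for the full 2+1-dimensional equation. For almost every period lattice, every non-constant doubly periodic refractive index sufficiently close to a constant breaks at a finite distance, with bounded amplitude. For a generic perturbation of size $\varepsilon$ this distance is of order $1/\varepsilon$. An explicit bound is obtained for compactly supported data of any size and sign. Some examples are given.

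---

The breaking of solutions of dispersionless integrable systems can be read off from hodograph formulae in 1+1 dimensions, but much less has been proved in 2+1 dimensions. Manakov and Santini described it for the dispersionless Kadomtsev-Petviashvili and Toda equations by a formal inverse spectral transform [1]. For quasilinear wave equations with small localized data, Alinhac proved blow-up under a non-degeneracy condition [2]. Recently Klainerman, Wang, Yang and Yu removed such conditions for irrotational flows in three dimensions [3]. These results use the radiation of the wave to infinity, which has no counterpart in a periodic medium. Periodic solutions of certain 1+1-dimensional systems have been studied by Bialy [4] and by Bialy and Mironov [5].

The present paper concerns the model of Konopelchenko and Moro [6], in which the Maxwell equations in a Cole-Cole medium lead to the dVN equation. In [7] they took the refractive index independent of one coordinate, obtained the Burgers-Hopf equation $u_\xi+6uu_x=0$, and interpreted its breaking as a blow-up of the curvature of the rays. We know of no published breaking theorem for the dVN equation outside its reductions. In what follows no reduction is made.

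Let us first recall the equations. With $z=x+iy$, the phase $S$ and the refractive index $n=2\sqrt u$ satisfy
$$
S_zS_{\bar z}=u,\qquad S_\xi=\varphi=S_z^3+S_{\bar z}^3+VS_z+\bar VS_{\bar z},\tag{1}
$$
where $\xi$ is the slow coordinate across the plane and $V=V_1+iV_2$. The compatibility condition is the dVN equation
$$
u_\xi=(Vu)_z+(\bar Vu)_{\bar z},\qquad V_{\bar z}=-3u_z.\tag{2}
$$
The datum $u_0=u|_{\xi=0}$ is real and smooth. It is either periodic with respect to a lattice $\Gamma$, or compactly supported. We take $V=-3Bu$, where $B=\partial_{\bar z}^{-1}\partial_z$ is the Beurling transform, which annihilates constants and has norm one in $L^2$. An additive constant in $V$ would only translate the solution. The maximal interval of smoothness is denoted by $(-\xi_-,\xi_+)$.

In the periodic case we scale the mean of $u_0>0$ to one and write $u_0=1+\sum\hat u_0(k)e^{ik\cdot z}$. Here $k\neq0$ runs over the dual lattice $\Gamma^*\subset\mathbb C$, and the dot is the scalar product. We put
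$$
\chi(k)=|\cos(3\arg k)|.
$$
Our results are the following.

1. *For every lattice $\Gamma$ there are an integer $l$ and constants $b,C,\varepsilon_0>0$ with the following properties. Let $\varepsilon=\|u_0-1\|_{C^l}<\varepsilon_0$. Then $|u-1|\le\varepsilon^b$ on the whole interval of smoothness. If for at least one $k$*
$$
\chi(k)\ge\varepsilon^b,\qquad|\hat u_0(k)|>C\varepsilon^2|k|^2,\tag{3}
$$
*then*
$$
\frac1{C\varepsilon}\le\xi_\pm\le\frac{C\varepsilon^{3/2}}{\chi(k)\,|\hat u_0(k)|^{5/2}}.\tag{4}
$$
*Moreover, both $\xi_\pm$ are finite for an open dense subset of the data with $\varepsilon<\varepsilon_0$.*

2. *Suppose that, for some $c,r>0$,*
$$
\chi(k)\ge c|k|^{-r}\qquad\text{for all }k\in\Gamma^*\setminus\{0\}.\tag{5}
$$
*Then there are $l'$ and $\varepsilon_1>0$ such that both $\xi_\pm$ are finite for every non-constant $u_0$ with $\|u_0-1\|_{C^{l'}}<\varepsilon_1$. Almost every rotation of any given lattice satisfies (5).*

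3. *Let $u_0\not\equiv0$ be supported in a disc of radius $R$, with no restriction on its size or sign. Then*
$$
(\xi_-+\xi_+)\,\sup_{z,\xi}|u|\le\frac43R.\tag{6}
$$

We shall see that $\nabla u$ is unbounded near a finite endpoint. The largest curvature of a ray through a point is $|\nabla u|/2u$. So in 1 and 2 the curvature of the rays blows up while the index stays almost constant. We make no claim about large periodic data or about the shape of the singularity.

The proofs use complex solutions of the eikonal equation depending on a parameter. Such solutions appear in the dressing method of [6], and for $u>0$ their graphs lie in the transport twistor space of Bohr and Paternain [8]. The continuation of invariant tori to complex frequencies is also a known idea (see [9]), and integral geometry was used to produce shocks in [4]. Here the complex solutions control the directions of the rays up to the breaking point, and breaking then follows from the monotonicity formula (15).

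Let us begin with the local theory, which is standard. Equation (2) reads $u_\xi=V\cdot\nabla u+u\,\mathcal Lu$, where $\mathcal Lu=\operatorname{div}V$ has the skew symbol $-3i\operatorname{Re}(k^3)/|k|^2$. One has $2\langle v,u\mathcal Lv\rangle=\langle v,[u,\mathcal L]v\rangle$, and $\|[u,\mathcal L]\|_{L^2\to L^2}\le C\|\nabla u\|_\infty$ by Calderón's commutator theorem. Together with Moser's inequalities [10], this gives for integers $j\ge3$
$$
\Big|\frac d{d\xi}\|v\|_{H^j}\Big|\le C_j\big(\|\nabla u\|_\infty+\|\nabla V\|_\infty\big)\|v\|_{H^j},\tag{7}
$$
where $v=u-1$ in the periodic case and $v=u$ otherwise. Friedrichs' method, and the analogous $L^2$ estimate for differences, yield a unique smooth solution and the lower bound in (4). Since
$$
\|\nabla V\|_\infty\le C+C\|\nabla u\|_\infty\log(e+\|v\|_{H^3}),
$$
the integral $\int\|\nabla u\|_\infty d\xi$ diverges at a finite endpoint. Finally, (2) is a continuity equation, so the sign and the support of $u$ are carried by the flow $g_\xi$ of $-V$.

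We now pass to the complex solutions. Put
$$
\zeta=S_z,\qquad\eta=S_{\bar z},\qquad\mu=\eta/\zeta,\qquad\nu=u/|\zeta|^2,
$$
so that $|\mu|=|\nu|$. For fixed $\xi$, we call a smooth solution of $\zeta\eta=u$ a *complex phase* with parameter $\lambda\ne0$ if $|\eta|<|\zeta|$ everywhere and
$$
\zeta=\lambda+B\eta,\qquad\text{that is,}\qquad\eta=\frac u{\lambda+B\eta}.\tag{8}
$$
Thus $S-\lambda z$ is a periodic function plus a multiple of $\bar z$ in the periodic case, and it is bounded in the compactly supported case. Let $\mathcal U$ be the set of $\lambda$ for which a complex phase exists.

The linearization of (8) is $1+\mu B$. It is invertible in $L^2$ by the Neumann series, and in $H^j$ by differentiation. Hence $\mathcal U$ is open, and the solution depends holomorphically on $\lambda$ and smoothly on $\xi$. For large $\lambda$, (8) is solved by contraction, and $\zeta=\lambda+O(1/\lambda)$.

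Recall the following facts about the Beltrami equation $W_{\bar z}=\varrho W_z$, where $\varrho$ is smooth, periodic or compactly supported, and $\sup|\varrho|<1$ [11]. It has a solution which is a diffeomorphism of the plane of the form $z+\text{const}\cdot\bar z+O(1)$. Every solution of at most linear growth is an affine function of this one.

The difference of two complex phases solves such an equation with $\varrho=-u/(\zeta\zeta')$, and $S_\lambda$ solves one with $\varrho=-\mu$. Therefore *a complex phase is determined by $\lambda$ up to a constant, the map $\lambda\mapsto\zeta$ is injective on $\mathcal U$ for every $z$, and $z\mapsto S_\lambda$ is a diffeomorphism of the plane.*

Differentiating the eikonal equation, one gets
$$
\zeta_{\bar z}+\mu\zeta_z=u_z/\zeta.\tag{9}
$$
Suppose that in a family of complex phases $\lambda$ and $1/\zeta$ are bounded and $|\nu|$ stays away from $1$. Then (9) bounds $\zeta-\lambda$ in $W^{1,p}$ for some $p>2$ [11], and Schauder estimates bound all its derivatives. So the family is precompact, and its limits with $\lambda\ne0$ are complex phases. We call this the *compactness property*.

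Let us consider the dependence on $\xi$. Equation (2) and the derivatives of $\zeta\eta=u$ give
$$
\eta\varphi_z+\zeta\varphi_{\bar z}=u_\xi.\tag{10}
$$
The function $S_\xi$ obeys the same equation. Hence $S_\xi-\varphi$ solves a Beltrami equation and has no term proportional to $z$, so it is constant on the plane. We may thus normalize $S$ so that both equations (1) hold.

Introduce
$$
X=-3\big(\zeta^2+\bar\eta^2+u\bar\zeta^2/\zeta^2\big),\qquad\text{which satisfies}\qquad X-\mu\bar X=-3(\zeta^2-\mu\eta^2).
$$
By this identity, (9) and $\zeta_\xi=\varphi_z$, the terms with $\zeta_z$ cancel in the derivative of $\zeta$ along $X-V$. The graph of $\zeta$ is therefore carried by the characteristic system
$$
\dot z=X-V,\qquad\dot\zeta=\zeta V_z-3\eta u_{\bar z}+(3\eta^2+\bar X)\frac{u_z}\zeta,\qquad\eta=\frac u\zeta.\tag{11}
$$
The same cancellation shows that $S_\lambda$ is constant on the characteristics.

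With $E=\zeta/\bar\zeta$, one finds along (11)
$$
\begin{aligned}
\dot u&=u\operatorname{div}V-6|\zeta|^2\operatorname{Re}\big[u_z\big((1+\nu^2)E+\nu\bar E^2\big)\big],\\
\tfrac d{d\xi}|\zeta|^2&=|\zeta|^2\operatorname{div}V-6|\zeta|^2\operatorname{Re}\big[u_z(2\nu E+\bar E^2)\big],
\end{aligned}
$$
whence
$$
\dot\nu=-6(1-\nu^2)\operatorname{Re}(u_zE).\tag{12}
$$
Thus (11) defines a smooth flow on the set $\zeta\neq0$, $|\nu|\le1$. On compact intervals of $\xi$, the quantities $\log|\zeta|$ and $\operatorname{artanh}\nu$ change at a bounded rate. By the compactness property, the set of $\xi$ at which a given $\lambda$ admits a complex phase is closed as well as open. We conclude that *the set $\mathcal U$ does not depend on $\xi$.*

This is already enough to prove statement 3. We use two classical properties of a function $F(w)=w+O(1/w)$ univalent in $|w|>R$ [12]. Its omitted values have modulus at most $2R$, and $|F'(w)|\ge1-R^2/|w|^2$.

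Centre the disc at the origin. Outside the support of $u$ the function $V$ is holomorphic and $O(z^{-2})$. So $g_\xi(w)=w+O(w^{-2})$ is holomorphic in $|w|>R$. For $\lambda\in\mathcal U$ the normalization is $S=\lambda z+\lambda^3\xi+O(1/z)$, and $S$ is a diffeomorphism because it is a proper local diffeomorphism. Put $m=S_\lambda-3\lambda^2\xi$. Both $m\circ g_\xi$ and $\lambda^{-1}(S-\lambda^3\xi)\circ g_\xi$ are then univalent functions of the above kind.

Take $\xi_0\neq\xi_1$ in the interval of smoothness, and let $\lambda_j\in\mathcal U$ tend to a boundary point $\lambda_*\ne0$ of $\mathcal U$. The hypotheses of the compactness property must fail for this sequence. So, along a subsequence, there are points of the plane $\xi=\xi_0$ at which $|\nu|\to1$ or $\zeta\to0$. The same happens at $\xi=\xi_1$ on the characteristics issuing from these points.

In the first case the points lie in the support of $u$. In the second case they lie in $g_\xi(\{|w|\le R+o(1)\})$, by the bound on $F'$. In either case the bound on omitted values gives $|m|\le2R+o(1)$ at both ends of the characteristic. Since $m+3\lambda_j^2\xi$ is constant on it,
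$$
|\lambda_*|^2\le\Lambda^2:=\frac{4R}{3|\xi_1-\xi_0|}.
$$
Hence $\mathcal U$ contains the region $|\lambda|>\Lambda$. There, for every $z$ and $\xi$, the function $\lambda/\zeta$ is holomorphic, equals $1$ at infinity, and satisfies $|u|\,|\lambda/\zeta|^2\le|\lambda|^2$. The maximum principle gives $|u|\le\Lambda^2$, which proves (6).

From now on $u$ is periodic and positive, and $c,C$ denote positive constants depending only on $\Gamma$. The light rays are the geodesics of the metric $n|dz|$, and their lengths are measured in this metric. A ray with direction $\vartheta$ has $\zeta=\bar\eta=\sqrt u\,e^{-i\vartheta}$, that is $\nu=1$. On the manifold of the variables $(z,\vartheta,\xi)$ let us consider the form
$$
\beta=\zeta\,dz+\eta\,d\bar z+\varphi\,d\xi=n\,e^{i\vartheta}\cdot(dz+Vd\xi)+2u^{3/2}\cos3\vartheta\,d\xi.\tag{13}
$$
By the calculation leading to (10), the Hamiltonian field
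$$
\dot z=-3\zeta^2-V,\qquad\dot\zeta=\zeta V_z-3\eta u_{\bar z},\qquad\dot\xi=1
$$
is tangent to this manifold. It annihilates $d\beta$, and so does the geodesic field $\dot z=\eta$, $\dot\zeta=u_z$, $\dot\xi=0$. Since $d\beta$ has rank two for fixed $\xi$, these two fields span its kernel. They are therefore tangent to a foliation, whose leaves we call *moving rays*. At $\nu=1$ the system (11) is the Hamiltonian field minus $3(\zeta^3+\eta^3)/u$ times the geodesic field, so it follows the moving rays too.

By Stokes' theorem, three quantities do not depend on $\xi$:

- the length $\oint\beta$ of a closed moving ray;
- the transverse measure $d\omega=|d\beta|$ of a set of moving rays;
- the phase volume $\int|\beta\wedge d\beta|=\int n^2dx\,dy\,d\vartheta$ between two tori made of moving rays.

For the last one, note that $d\beta\wedge d\beta=0$, and that $d\beta$ vanishes on the hypersurface swept by such a torus. For rays crossing a curve at the angle $\psi$ one has $d\omega=|\sin\psi|\,d\psi\,d\ell$, where $d\ell$ is the length element of the curve. The phase volume is the product of $d\omega$ and the length along the rays (Santaló's formula).

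Let us follow a crossing of two moving rays, with directions $\vartheta_1=\theta-\alpha$ and $\vartheta_2=\theta+\alpha$. A point stays on a moving ray exactly when the component of $\dot z+V$ along $ie^{i\vartheta}$ equals $3u\sin3\vartheta$. Both conditions are met by
$$
\dot z+V=3u\,e^{i\theta}\big[-(3-4\sin^2\alpha)\cos3\theta+i(1-4\sin^2\alpha)\sin3\theta\big].\tag{14}
$$
This velocity is smooth also at $\sin2\alpha=0$. Lifted to the two moving rays, it defines a flow on the compact manifold of triples $(z,\vartheta_1,\vartheta_2)$, which preserves the sets $\vartheta_2=\vartheta_1$ and $\vartheta_2=\vartheta_1+\pi$. Thus *crossings of rays are neither created nor destroyed.*

In particular a simple closed ray stays simple. Also, a torus of rays which is a graph over $\mathbb C/\Gamma$ stays a continuous graph, because two of its points over the same $z$ would form a crossing.

On the velocity (14), the values of $\beta$ on the two rays differ by
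$$
12u^{3/2}(1-4\sin^2\alpha)\sin\alpha\,\sin3\theta-4u^{3/2}\sin3\alpha\,\sin3\theta=-32u^{3/2}\sin3\theta\,\sin^3\alpha.
$$
Suppose that two arcs of rays, of lengths $\ell_1$ and $\ell_2$, run from a crossing $P$ to the next crossing $Q$, with the second arc on one side of the first. Then $\alpha$ has opposite signs at $P$ and $Q$. Since $\beta$ is closed on each moving ray, the difference $D=\ell_2-\ell_1$ obeys
$$
\frac{dD}{d\xi}=\pm32\sum_{P,Q}u^{3/2}\sin3\theta\;|\sin\alpha|^3,\tag{15}
$$
with the plus sign when the second arc is on the left. So $D$ is monotone as long as $\sin3\theta$ keeps one sign. We have to show that the rays keep their directions, however large $\nabla u$ may become.

To this end we use the KAM theorem with Whitney-smooth dependence on the frequency, due to Pöschel [13], in the following form. *There are integers $l\ge4$ and $q\ge1$ such that, whenever $\varepsilon\le c\rho^2$ and $\rho\le c$, one can find a perfect set $\mathcal E\subset\mathbb R/2\pi\mathbb Z$, whose complement has measure at most $C\rho$, and a real function $\sigma(z,\tau)$, linear plus periodic in $z$, with*
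$$
\|\nabla_z\sigma\|_{C^0}\le C\varepsilon/\rho,\qquad\|\nabla_z\sigma\|_{C^{14}}\le C\varepsilon\rho^{-q},\tag{16}
$$
*such that $e^{i\tau}z+e^{-i\tau}\bar z+\sigma(z,\tau)$ solves $S_zS_{\bar z}=u_0$ for all $\tau\in\mathcal E$.*

The norms are taken in $(z,\tau)$. To obtain this form, apply [13] to the Hamiltonian $|p|^2/u_0$ with Diophantine constant $\rho$, and restrict the frequencies to a circle. The resulting tori are graphs of one-forms, which are closed for Diophantine frequencies. Take the closed parts of these forms and rescale them so that the mean of $|p|^2$ is $4$.

We use the theorem twice. The tori separate the phase space, so every ray is confined between neighbouring ones. The choice $\rho=C\sqrt\varepsilon$ shows that at $\xi=0$ the direction of any ray varies by $O(\sqrt\varepsilon)$. It also shows that all rays within $O(\sqrt\varepsilon)$ of a given direction lie between two invariant tori enclosing a phase volume $O(\sqrt\varepsilon)$.

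For the second use we take $\rho=\delta:=\varepsilon^{1/(q+2)}$, so that both bounds in (16) are $O(\delta)$. We claim that *on the whole interval of smoothness*
$$
|u-1|\le C\delta,\qquad\operatorname{osc}\vartheta\le C\delta^{1/3}\ \text{ on every moving ray.}\tag{17}
$$

First we continue the tori to complex phases at $\xi=0$. For $w=s+i\tau$ with $s\ge0$, put
$$
S^\sharp=e^wz+e^{-w}\bar z+\phi(s)\sum_{j=0}^5\frac{(-is)^j}{j!}\,\partial_\tau^j\sigma,\tag{18}
$$
where $\phi$ is a smooth cutoff equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. Let $s_1=\min(s,1)$. The function $S^\sharp$ is real at $s=0$, and its gradient is $O(\delta)$-close in $C^1$ to that of the first two terms. Hence $1-|\mu^\sharp|\ge cs_1$. Differentiating twice, one sees that the inverse of $1+\mu^\sharp B$ has norm at most $Cs_1^{-3}$ in $H^2$.

The error $\mathcal R=\zeta^\sharp\eta^\sharp-u_0$ and its $w,\bar w$-derivatives up to order six are $O(\delta)$ in $H^2$. Also $\partial_{\bar w}\mathcal R$ contains the factor $s^5$. At the points $s=0$, $\tau\in\mathcal E$, the error vanishes together with its $\tau$-derivatives, because $\mathcal E$ is perfect. So all its derivatives up to order five vanish there, and
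$$
\|\mathcal R\|_{H^2}\le C\delta s_1^6\qquad\text{for }s\ge\operatorname{dist}(\tau,\mathcal E).
$$
We look for an exact solution with $\eta=\eta^\sharp+v$ and $\zeta=\zeta^\sharp+Bv$. The equation is
$$
(1+\mu^\sharp B)v=-(\mathcal R+v\,Bv)/\zeta^\sharp.
$$
For $s>0$ in the above region it is solved by contraction in the ball $\|v\|_{H^2}\le C\delta s_1^3$. The correction preserves $|\mu|<1$, and it is smooth by elliptic regularity. We get a complex phase whose parameter $\lambda$ is the mean of $\zeta^\sharp$.

The map $w\mapsto\log\lambda$ is $O(\delta)$-close to the identity in $C^1$. From now on we write $w=s+i\tau$ for $\log\lambda$ itself. Our region becomes the closure of a domain $\mathcal D=\{s>h(\tau)\}$ on the cylinder, and $\mathcal E$ becomes the part of its boundary over a set $\mathcal F$, where
$$
|h|\le C\delta,\qquad|h'|\le2,\qquad\|h'\|_{L^2}\le C\delta^{1/2},\qquad|\mathcal F^c|\le C\delta.\tag{19}
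$$
The third bound holds because $h'=O(\delta)$ almost everywhere on $\mathcal F$.

These complex phases exist for all $\xi$. Their graphs, and the tori which are their limits over $\mathcal F$, are carried by the same continuous flow (11). The tori remain disjoint graphs, so they keep their order. Consequently, for any fixed $z$ and $\xi$, the function
$$
G(w)=\log\frac\zeta{\sqrt u}=w+f(w)
$$
is holomorphic in $\mathcal D$, continuous up to the boundary, and injective into the half-cylinder $\operatorname{Re}G>0$. Over $\mathcal F$ one has $\operatorname{Re}G=0$, and $\operatorname{Im}G$ increases with $\tau$. As $s\to\infty$, $f$ tends exponentially to $f_\infty=-\frac12\log u$.

We now adapt the proof of the classical area theorem. Let $f_b(\tau)$ be the boundary value of $f$, and put $N=\|f_b\|_{L^2}$ and $I=\iint_{\mathcal D}|f'|^2$. The image of $\mathcal D\cap\{s<M\}$ has area at most $2\pi(M+f_\infty)+o(1)$ as $M\to\infty$. Integrating $|G'|^2=1+2\partial_s\operatorname{Re}f+|f'|^2$, we obtain
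$$
I\le\int h\,d\tau+2\int\operatorname{Re}f_b\,d\tau-2\pi f_\infty.\tag{20}
$$
Cauchy's theorem gives
$$
2\pi f_\infty=\int(\operatorname{Re}f_b+h'\operatorname{Im}f_b)\,d\tau.\tag{21}
$$
Since $\operatorname{Re}f_b=-h$ on $\mathcal F$, the relations (19)-(21) imply
$$
I+|f_\infty|\le C(\delta+\delta^{1/2}N).
$$
The mean of $f$ on the circle $s=1$ is $f_\infty$. The trace and Poincaré inequalities in the uniformly Lipschitz domain $h<s<1$ then give $N\le C(I^{1/2}+|f_\infty|)$. For small $\delta$ it follows that $N\le C\delta^{1/2}$ and $|f_\infty|\le C\delta$. This is the first bound in (17).

Suppose that $\operatorname{Im}f_b(\tau_0)\ge d$ at a point of $\mathcal F$, with $C\delta\le d\le1$. By monotonicity, $\operatorname{Im}f_b\ge d/2$ on $\mathcal F\cap[\tau_0,\tau_0+d/2]$, a set of measure at least $d/4$. Hence $d^3\le16N^2$. Negative values are treated in the same way. So on the torus with label $\tau$ one has $\arg\zeta=\tau+O(\delta^{1/3})$ for all $z$ and $\xi$. Every moving ray lies on such a torus, or between two whose labels differ by $O(\delta)$. This proves (17).

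We fix $b>0$ so that $\delta^{1/3}=o(\varepsilon^b)$, and turn to the breaking itself. Let $a\in\Gamma$ be a primitive vector with
$$
|a|\le\varepsilon^{-1/4},\qquad\chi:=|\sin(3\arg a)|\ge\varepsilon^b,
$$
and let $L(z)$ be the optical distance from $z$ to $z+a$ on the plane $\xi=0$. The Gaussian curvature is $O(\varepsilon)$, and the rays have no loops since they keep their directions. So the injectivity radius of the plane is at least $c\varepsilon^{-1/2}$, which is much larger than $|a|$. Hence $L$ is smooth, and through each of its critical points passes a closed ray of class $a$ and length $L$.

The Euclidean curvature of the rays at $\xi=0$ is $O(\varepsilon)$. The ray from $z$ to $z+a$ therefore deviates from the chord by $O(\varepsilon|a|)$ in direction and by $O(\varepsilon|a|^2)$ in position. Thus
$$
L(z)=|a|\int_0^1n(z+ta,0)\,dt+O(\varepsilon^2|a|^3).\tag{22}
$$

Assume that $\Delta=\max L-\min L>0$, and note that $\Delta\le C\varepsilon|a|$. Let $\gamma$ and $\gamma'$ be closed rays through a maximum and a minimum of $L$. They are simple on the torus, because their lifts lie within $O(\varepsilon|a|^2)$ of parallel lines at least $c/|a|$ apart. They are disjoint, because a short ray from $z$ to $z+a$ is unique. So they cut the torus into two annuli, one on each side of $\gamma$.

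Choose one of these annuli. The rays entering it through $\gamma$ have measure $2\max L$. Almost all of them leave it, since its phase volume is finite. Those which leave through $\gamma'$ have measure at most $2\min L$. Let $A$ be the set of arcs which leave through $\gamma$. Their directions are within $O(\sqrt\varepsilon)$ of $\pm a$, so
$$
2\Delta\le\omega(A)\le C\varepsilon|a|.\tag{23}
$$

Lift each arc to the plane and orient it along $a$. Let $\ell_2$ be its length, and $\ell_1$ the length of the lift of $\gamma$ between its ends. These configurations persist for all $\xi$ under the flow (14), which preserves $\omega$. As $\gamma$ stays simple, an arc meets it only at its ends. So distinct arcs, with their original orientations, remain disjoint in phase space. They stay in two bands bounded by invariant tori, whose phase volume is conserved. Santaló's formula gives
$$
\int_A\ell_2\,d\omega\le C\sqrt\varepsilon\qquad\text{for all }\xi.\tag{24}
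$$

Let us estimate $J(\xi)=\int_AD\,d\omega$. At $\xi=0$ the index is $2+O(\varepsilon)$, and each arc makes angles $O(\sqrt\varepsilon)$ with its chord. Hence $D\le C\varepsilon\ell_2$, and $J(0)\le C\varepsilon^{3/2}$.

For a lower bound we use Hedlund's theorem [14]: on a two-dimensional torus, the least length of a closed curve of class $ja$ is $j$ times the least length in the class $a$. At $\xi=0$ this is $j\min L$. The same holds for all $\xi$, since closed rays keep their classes and lengths.

Take $j=\lfloor\ell_1/\max L\rfloor+1$. Going $j$ times round $\gamma$, with the arc inserted in place of the piece of length $\ell_1$, we get $j\max L+D\ge j\min L$. By (17), $\ell_1\le2\ell_2$, so $D\ge-\Delta-C\varepsilon\ell_2$. Now (23) and (24) give
$$
J(\xi)\ge-C\varepsilon^2|a|^2-C\varepsilon^{3/2}\ge-C\varepsilon^{3/2}.
$$

On the other hand, (17) shows that at both ends of every arc, and for all $\xi$, the factor $\sin3\theta$ has the sign of $\sin(3\arg a)$ and modulus at least $\chi/2$. Given a direction of the $\xi$-axis, we choose the annulus for which (15) makes $D$ decrease in that direction.

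The rays crossing $\gamma$ with $|\alpha|\le\alpha_0$ have measure at most $C|a|\alpha_0^2$. By (23), at every $\xi$ a part of $A$ of measure at least $\Delta$ has $|\alpha|\ge c(\Delta/|a|)^{1/2}$ at its entry point. Integrating (15), we find
$$
J(\xi)\le J(0)-c\,\chi\,\Delta^{5/2}|a|^{-3/2}\,|\xi|.
$$
Comparison with the two bounds on $J$ yields
$$
\xi_\pm\le\frac{C\varepsilon^{3/2}|a|^{3/2}}{\chi\,\Delta^{5/2}}.\tag{25}
$$

Statement 1 follows from (25). Let $k$ satisfy (3), and let $a$ be a primitive lattice vector orthogonal to $k$. Then $|a|\le C|k|$ and $\chi=\chi(k)$. Since $|\hat u_0(k)|\le C\varepsilon|k|^{-4}$, condition (3) forces $|a|\le C\varepsilon^{-1/6}\le\varepsilon^{-1/4}$. By (22),
$$
\hat L(k)=|a|\,\hat u_0(k)+O(\varepsilon^2|a|^3).
$$
If the constant in (3) is large enough, then $\Delta\ge\frac12|a|\,|\hat u_0(k)|$, and (25) gives (4).

For the last assertion of statement 1, fix a primitive $a$ with $\sin(3\arg a)\ne0$ and take $\varepsilon_0$ small. The condition $\Delta>0$ is open. If $\Delta=0$, lower $u_0$ slightly in a small disc and its translates. Then $L$ decreases at the centre of the disc, and it is unchanged at points whose chord stays away from these discs. Restoring the mean of $u_0$ only multiplies $L$ by a constant. So the condition is also dense.

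Let us prove statement 2. Assume (5), and suppose that $\varepsilon>0$ and that one of $\xi_\pm$ is infinite. Choose $p>0$ with $pr<b$ and $p(l+4)\le1/2$, and then $l'$ with $p(l'-l-2)\ge3/2$. Put $M=\varepsilon^{-p}$.

For small $\varepsilon$, every $k$ with $0<|k|\le M$ has $\chi(k)\ge\varepsilon^b$. The second condition in (3) must therefore fail for all these $k$. Estimating the remaining Fourier coefficients by the $C^{l'}$ norm, we get
$$
\varepsilon\le C\sum_k|k|^l|\hat u_0(k)|\le C\varepsilon^2M^{l+4}+C\|u_0-1\|_{C^{l'}}M^{l+2-l'}\le C\varepsilon^{3/2}.
$$
This is impossible if $\varepsilon_1$ is small. Finally, for each $k$ the rotations of the lattice which make $\chi(k)<|k|^{-3}$ have measure $O(|k|^{-3})$. These measures are summable, so (5) holds for almost every rotation by the Borel-Cantelli lemma.

We end with some explicit examples, which show that the orientation of the lattice does matter. If $\chi(k)=0$ and $u$ depends only on $k\cdot z$, then $V$ is orthogonal to $k$ and $u_\xi=0$. On the square lattice $2\pi\mathbb Z[i]$ the datum
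$$
u_0=1+\varepsilon\cos y
$$
is of this kind and never breaks. Hence statement 2 cannot hold for all lattices. On the same lattice the datum
$$
u_0=1+\varepsilon(\cos x+\cos y)
$$
satisfies (3) with $k=1$ for small $\varepsilon$. By (4), it breaks at a distance between $c/\varepsilon$ and $C/\varepsilon$, as a Burgers-Hopf wave does. The same is true of $1+\varepsilon f$ on any lattice, with constants depending on $f$, if $f$ has a Fourier mode with $\chi(k)\ne0$.

Now rotate the square lattice by $\pi/8$. Then $k^3=e^{3\pi i/8}(j_1+ij_2)$ with integers $j_1,j_2$, and
$$
\operatorname{Re}k^3=\cos\frac{3\pi}8\,\big(j_1-(1+\sqrt2)j_2\big).
$$
The product of the last factor with $j_1-(1-\sqrt2)j_2$ is a nonzero integer, so $\chi(k)\ge c|k|^{-6}$. On this lattice, near a homogeneous medium, only the constant refractive index remains smooth for all $\xi>0$.

Lastly, let $u_0$ be radial and supported in the unit disc, with $\max|u_0|=1$. It may be negative in some region, where the index is imaginary and the wave is damped. Equation (2) is invariant under $(z,\xi)\mapsto(-z,-\xi)$, so $\xi_-=\xi_+$. By (6), the gradient of $u$ blows up no later than $\xi=2/3$.

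**References**

[1] S. V. Manakov and P. M. Santini, *J. Phys. A* **41**, 055204 (2008), arXiv:0707.1802; and arXiv:0810.4676.

[2] S. Alinhac, Blowup of small data solutions for a quasilinear wave equation in two space dimensions, *Ann. of Math.* **149**, 97 (1999).

[3] S. Klainerman, Q. Wang, S. Yang and P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.

[4] M. Bialy, Shock formation for forced Burgers equation and application, arXiv:math/9902138.

[5] M. Bialy and A. Mironov, Cubic and quartic integrals for geodesic flow on 2-torus via system of hydrodynamic type, arXiv:1101.3449; In search of periodic solutions for a reduction of the Benney chain, arXiv:1706.05175.

[6] B. Konopelchenko and A. Moro, Integrable equations in nonlinear geometrical optics, arXiv:nlin/0403051.

[7] B. Konopelchenko and A. Moro, Light propagation in a Cole-Cole nonlinear medium via Burgers-Hopf equation, arXiv:nlin/0409062.

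[8] J. Bohr and G. P. Paternain, The transport Oka-Grauert principle for simple surfaces, *J. Éc. polytech. Math.* **10** (2023).

[9] C. Carminati, S. Marmi and D. Sauzin, There is only one KAM curve, *Nonlinearity* **27** (2014).

[10] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser (1991).

[11] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press (2009).

[12] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht (1975).

[13] J. Pöschel, Integrability of Hamiltonian systems on Cantor sets, *Comm. Pure Appl. Math.* **35**, 653 (1982).

[14] G. A. Hedlund, Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, *Ann. of Math.* **33**, 719 (1932).
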